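\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\K{\widetilde{K}}
\newcommand\Sq{\mathrm{Sq}}
\newcommand\Vect{\mathrm{Vect}_{\C}}
\newcommand\im{\operatorname{Im}}
\newcommand\ch{\operatorname{ch}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Complex vector bundles over spin$^c$ $8$-manifolds]
{A cellular proof of the classification of complex vector bundles over
$8$-dimensional spin$^{c}$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yang's classification of complex vector bundles of
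ranks $3$ and $4$ over closed $8$-dimensional spin$^c$ manifolds. In rank $4$,
both existence and enumeration are derived from one elementary lemma on
extending a bundle over the next two skeleta. In rank $3$, the enumeration comes
from the Whitney formula on $M\times S^1$. No Postnikov resolution or spectral
sequence is used.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

To classify complex vector bundles by their Chern classes one has to answer two
questions: which cohomology classes occur, and how many bundles have the same
classes. Write $\Vect^r(M)$ for the set of isomorphism classes of complex vector
bundles of rank $r$ over a closed oriented manifold $M$ of dimension $2n$.

For $n=2$ the answers go back to Wu and Peterson \cite{pe59}: each pair
$(c_1,c_2)$ belongs to exactly one bundle of rank $2$. For $n=3$,
B\u{a}nic\u{a} and Putinar treated rank $3$ over complex manifolds (see
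\cite[Corollary 2.3]{bp06}), and Atiyah and Rees \cite{ar76} treated rank $2$
over $\C P^3$.

For $n=4$, bundles of rank $4$ over complex manifolds without $2$-torsion in
$H^6$ and $H^7$ were classified in \cite[Proposition 3.1]{bp06}. \v{C}adek,
Crabb and Van\v{z}ura \cite[Proposition 3.2]{ccv08} found which Chern classes
occur over an arbitrary spin$^c$ $8$-manifold. Yang \cite{ya20} answered both
questions over such manifolds in ranks $3$ and $4$. Our purpose is to give a
simpler proof of Yang's theorems, which we now recall.

Cohomology has integer coefficients unless others are shown. We write $\rho_2$
for reduction mod $2$ and $\beta\colon H^i(-;\Z/2)\to H^{i+1}(-)$ for the
Bockstein homomorphism. From now on $M$ is a closed, connected, oriented, smooth
spin$^c$ manifold of dimension $8$, with first Pontrjagin class $p_1$, and
$c\in H^2(M)$ is a fixed class with $\rho_2c=w_2(M)$. Consider the maps
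\[
\mathcal{C}_r=(c_1,\dots,c_r)\colon \Vect^r(M)\to\prod_{i=1}^rH^{2i}(M),
\qquad
\pi_*\colon\Vect^3(M)\to\Vect^4(M),
\]
where $r=3,4$ and $\pi_*$ adds a trivial line bundle $\epsilon$. Let
$U\simeq\Omega BU$ be the stable unitary group. As in \cite[Section 4]{ya20},
the generator $\gamma_{2i-1}\in H^{2i-1}(U)$ is the cohomology suspension of the
universal class $c_i$. Given $u_i\in H^{2i}(M)$ for $1\le i\le3$, put
\[
\mathfrak{B}=\frac{\beta H^5(M;\Z/2)}{\beta\Sq^2\rho_2H^3(M)},\qquad
\mathfrak{T}=\frac{H^7(M)}
{\{f^*\gamma_7+u_1f^*\gamma_5+u_2f^*\gamma_3+u_3f^*\gamma_1\mid f\in[M,U]\}}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{ya20}}]\label{thm:main4}
\leavevmode

\noindent $(A)$ A tuple of classes $u_i\in H^{2i}(M)$, $1\le i\le 4$, belongs to
$\im\mathcal{C}_4$ exactly when
\begin{enumerate}
\item[(1)] $\Sq^2\rho_2u_2=\rho_2(u_3+u_1u_2)$,
\item[(2)] $\langle u_4,[M]\rangle\equiv
\langle p_1u_2-u_1^2u_2+u_1u_3-u_2^2,[M]\rangle \pmod 3$,
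\item[(3)] $\langle u_4,[M]\rangle\equiv
\langle -u_1^2u_2+u_1u_3+\frac14(2u_2^2+p_1u_2-3c^2u_2)
+\frac12c(u_1u_2-u_3),[M]\rangle \pmod 2$.
\end{enumerate}
When $(1)$ holds, the right side of $(3)$ is an integer.

\smallskip
\noindent $(B)$ Every nonempty fibre of $\mathcal{C}_4$ is in bijection with
$\mathfrak{B}$. Hence $\Vect^4(M)$ is in bijection with
$\mathfrak{B}\times\im\mathcal{C}_4$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{ya20}}]\label{thm:main3}
\leavevmode

\noindent $(C)$ The image of $\pi_*$ consists of the bundles with $c_4=0$. Hence
$(u_1,u_2,u_3)\in\im\mathcal{C}_3$ exactly when
$(u_1,u_2,u_3,0)\in\im\mathcal{C}_4$.

\smallskip
\noindent $(D)$ Every nonempty fibre $\mathcal{C}_3^{-1}(u_1,u_2,u_3)$ is in
bijection with $\mathfrak{B}\times\mathfrak{T}$.
\end{theorem}

\begin{remark}[What is simplified]
The proof in \cite{ya20} builds Postnikov resolutions of
$(c_1,c_2,c_3)\colon BU\to\prod_{i\le3}K(\Z,2i)$ and of $BU(3)\to BU$,
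identifies their $k$-invariants, and applies the enumeration theorem of James
and Thomas \cite{jt65}. The proof of $(A)$ in \cite{ccv08} approximates $BSU$ by
the homotopy fibre of a map of Eilenberg--Mac\,Lane spaces. We need none of
this. Our starting point is that a stable bundle over the $2k$-skeleton of a
complex extends over the next two skeleta as soon as its class $c_k$ does. So if
$c_k$ is corrected \emph{before} the bundle is extended, there is no obstruction
to compute (Lemma \ref{lem:extend}). Applied to $M$, this leads to $(A)$.
Applied to $M/M^5$ and $\Sigma M^5$, where $M^5$ is the $5$-skeleton, it reduces
$(B)$ to the cochain definition of $\beta$. For $(D)$ we compute one Chern class
of a bundle over $M\times S^1$.
\end{remark}

\begin{remark}[What is borrowed]
The use of Bott's divisibility theorem one degree at a time goes back to
\cite{pe59}. Successive correction of Chern classes appears in
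\cite[Lemma 2.1]{bp06}. There the corrections are made over the whole complex,
under hypotheses on torsion and on the Atiyah--Hirzebruch differentials. The
index computation in the proof of $(A)$ is that of \cite{bp06,ccv08,ya20}. Part
$(C)$ is classical. The use of $M\times S^1$ in $(D)$ is a geometric version,
proved directly, of the free loop argument of James and Thomas \cite{jt65}.
\end{remark}

For example, $\mathfrak{B}$ and $\mathfrak{T}$ vanish for $M=\C P^4$, so bundles
of rank $4$ or $3$ over $\C P^4$ are determined by their Chern classes. These
two cases are due to Thomas \cite{th74} and Yang \cite{ya20} respectively. See
Opie \cite{op24} for bundles of rank $n$ over $\C P^{n+1}$.

Section \ref{s:pre} lists the classical facts we use and proves the extension
lemma. Section \ref{s:main4} deals with rank $4$ and Section \ref{s:main3} with
rank $3$.

\section{Preliminaries}\label{s:pre}

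Let $X$ be a finite connected $CW$-complex with skeleta $X^n$. A cohomology
class and its restrictions to skeleta are denoted by the same letter. Elements
of $\K(X)=[X,BU]$ are called stable bundles. Besides the Whitney formula and the
exact sequence of a cofibration, we use the following facts.

\begin{enumerate}
\item[(F1)] \emph{Stable range} \cite{hu94}. If $\dim X\le 2r$, then
$\Vect^r(X)\to\K(X)$ is bijective.

\item[(F2)] \emph{Bott's theorem} (see \cite{hu94}). For $k\ge1$ we have
$\K(S^{2k-1})=0$, and $c_k$ maps $\K(S^{2k})$ isomorphically onto
$(k-1)!\,H^{2k}(S^{2k})$. In particular $\K(X^{2k+1}/X^{2k})=0$, so a stable
bundle that is trivial on $X^{2k}$ is trivial on $X^{2k+1}$.

\item[(F3)] \emph{Wu's formula} \cite[Problems 8-A and 14-B]{ms74}. Chern
classes satisfy $\Sq^2\rho_2c_2=\rho_2(c_3+c_1c_2)$.

\item[(F4)] \emph{Integrality} \cite[Corollary 1]{ah59}. For $\xi\in\K(M)$, the
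number $\operatorname{ind}\xi=\langle e^{c/2}\hat A(M)\ch\xi,[M]\rangle$ is an
integer.

\item[(F5)] \emph{Chern classes as obstructions} \cite[Part III]{st51}. Let $E$
be a Hermitian bundle of rank $r\ge k$ over $X$. The primary obstruction to a
field of orthonormal $(r-k+1)$-frames in $E$ is $c_k(E)$. It vanishes exactly
when such a field exists over $X^{2k}$.

Two such fields $s,s'$ over $X$ have a difference class $d(s,s')$ in
$H^{2k-1}(X)\cong H^{2k}(X\times[0,1],X\times\{0,1\})$, the primary obstruction
to a homotopy between them. It vanishes exactly when they are homotopic over
$X^{2k-1}$, and $d(s,s'')=d(s,s')+d(s',s'')$. If $\dim X\le2k$ and $s$ is fixed,
then $d(s,s')$ takes every value.
\end{enumerate}

\begin{lemma}\label{lem:extend}
Let $u_i\in H^{2i}(X)$ for $1\le i\le k$. Suppose that $\xi\in\K(X^{2k})$
satisfies
\[
c_i(\xi)=u_i\quad(i<k),\qquad u_k-c_k(\xi)\in(k-1)!\,H^{2k}(X^{2k}).
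\]
Then some stable bundle over $X^{2k+2}$ has $c_i=u_i$ for all $i\le k$.
\end{lemma}

\begin{proof}
The collapse map $p\colon X^{2k}\to X^{2k}/X^{2k-1}=\bigvee S^{2k}$ induces a
surjection on $H^{2k}$. By (F2) there is a stable bundle $\omega$ over the wedge
with $p^*c_k(\omega)=u_k-c_k(\xi)$. Then $\xi'=\xi+p^*\omega$ has $c_i=u_i$ for
all $i\le k$.

Let $\varphi\colon S^{2k}\to X^{2k}$ be the attaching map of a $(2k+1)$-cell.
Since $u_k$ is defined on $X$, where $\varphi$ is null-homotopic, we have
$c_k(\varphi^*\xi')=\varphi^*u_k=0$. By (F2), $\varphi^*\xi'=0$. Thus $\xi'$
extends over $X^{2k+1}$, and then over $X^{2k+2}$ because $\K(S^{2k+1})=0$. The
extension has the required classes, since $H^{2i}(X^{2k+2})\to H^{2i}(X^{2k})$
is injective for $i\le k$.
\end{proof}

\begin{corollary}\label{cor:exist}
Let $\dim X\le 8$.
\begin{enumerate}
\item[(a)] Classes $u_i\in H^{2i}(X)$, $1\le i\le3$, are the first three Chern
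classes of a stable bundle over $X$ if and only if
$\Sq^2\rho_2u_2=\rho_2(u_3+u_1u_2)$.
\item[(b)] The class $c_4$ of a stable bundle over $X$ can be changed by any
element of $6H^8(X)$ without changing $c_1,c_2,c_3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity in (a) is (F3). Conversely, start from the trivial bundle over $X^2$
and apply the lemma with $k=1$ and $k=2$, where $(k-1)!=1$. This gives
$\xi\in\K(X^6)$ with $c_1(\xi)=u_1$ and $c_2(\xi)=u_2$. By (F3) and the
hypothesis, $\rho_2c_3(\xi)=\rho_2u_3$, so the lemma applies with $k=3$. Part
(b) is the case $k=4$.
\end{proof}

\section{Proof of Theorem \ref{thm:main4}}\label{s:main4}

By (F1) we may identify $\Vect^4(M)$ with $\K(M)$. Using a Morse function with a
single local maximum, we regard $M$, up to homotopy, as a finite $CW$-complex
with one $8$-cell.

\begin{proof}[Proof of Theorem \ref{thm:main4} $(A)$]
By Corollary \ref{cor:exist}(a), condition (1) holds if and only if some
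$\eta\in\K(M)$ has $c_i(\eta)=u_i$ for $i\le3$. Assume this, and let $\eta$ be
any such bundle. Put $y=u_3-u_1u_2$ and
\[
I=\bigl\langle u_1y+\tfrac14(2u_2^2+p_1u_2-3c^2u_2)+\tfrac32cy,\,[M]\bigr\rangle .
\]
Let $\lambda\in\K(M)$ be the stable class of the line bundle with $c_1=u_1$. The
total Chern class of $\eta-\lambda$ is $1+u_2+y+(c_4(\eta)-u_1y)$. Hence
\begin{align*}
\ch(\eta-\lambda)&=-u_2+\tfrac12y+\tfrac1{12}\bigl(u_2^2+2u_1y-2c_4(\eta)\bigr),\\
e^{c/2}\hat A(M)&=1+\tfrac12c+\tfrac1{24}(3c^2-p_1)+\cdots,
\end{align*}
and multiplying gives
\[
6\operatorname{ind}(\eta-\lambda)=I-\langle c_4(\eta),[M]\rangle .
\]
By (F4), $I$ is an integer congruent to $\langle c_4(\eta),[M]\rangle$ mod $6$.
Together with Corollary \ref{cor:exist}(b), this shows that
\[
(u_1,u_2,u_3,u_4)\in\im\mathcal{C}_4\iff\langle u_4,[M]\rangle\equiv I\pmod 6 .
\]
The right side of (2) is congruent to $4I$, hence to $I$, mod $3$. The right
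side of (3) is the integer $I-2\langle cy,[M]\rangle$. So the congruence mod $6$
is equivalent to (2) and (3) together.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main4} $(B)$]
By the Whitney formula, the nonempty fibres of $\mathcal{C}_4$ are the cosets of
the subgroup $V\subset\K(M)$ of stable bundles whose Chern classes all vanish.
We show that $V\cong\mathfrak{B}$.

Put $Y=M/M^5$. The maps $M\xrightarrow{q}Y\xrightarrow{\partial}\Sigma M^5$ give
an exact sequence
\[
\K(\Sigma M^5)\xrightarrow{\partial^*}\K(Y)\xrightarrow{q^*}\K(M)\to\K(M^5).
\]
A bundle in $V$ has $c_2=0$, so by (F5) it is stably a line bundle over $M^4$.
As $c_1=0$, it is trivial on $M^4$, hence on $M^5$. Setting $W=(q^*)^{-1}V$, we
therefore have
\[
V\cong W/\im\partial^* .
\]

Let $(C^*,\delta)$ be the integral cellular cochain complex of $M$. Then
$H^2(Y)=H^4(Y)=0$ and $H^8(Y)=H^8(M)$, while $H^6(Y)$ is the torsion-free group
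$Z^6\subset C^6$ of cocycles, on which $q^*$ is the map $z\mapsto[z]$. By
Corollary \ref{cor:exist}(a) for $Y$, the homomorphism $c_3\colon\K(Y)\to Z^6$
has image $2Z^6$. So $h=\frac12c_3\colon\K(Y)\to Z^6$ is a well-defined
surjective homomorphism. We use it to compute $W$ and $\im\partial^*$.

\smallskip
\emph{Step 1: $h$ maps $W$ isomorphically onto $\{z\in Z^6\mid 2[z]=0\}$.}
By definition, $\zeta\in W$ if and only if $2[h(\zeta)]=0$ and $c_4(\zeta)=0$.
Given $z$ with $2[z]=0$, choose $\zeta\in\K(Y)$ with $h(\zeta)=z$. Then
$q^*\zeta$ has $c_1=c_2=c_3=0$, so $c_4(\zeta)$ is divisible by $6$, by $(A)$.
By Corollary \ref{cor:exist}(b) we may arrange that $c_4(\zeta)=0$, and then
$\zeta\in W$.

If $\zeta\in W$ and $h(\zeta)=0$, then by (F2) $\zeta$ is trivial on the wedge
of spheres $Y^6$, hence on $Y^7$. So it is pulled back from $Y/Y^7=S^8$. Since
$H^8(S^8)\to H^8(Y)$ is an isomorphism and $c_4(\zeta)=0$, (F2) gives $\zeta=0$.

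\smallskip
\emph{Step 2: $h(\im\partial^*)=\{z\in Z^6\mid[z]\in\beta\Sq^2\rho_2H^3(M)\}$.}
Identify $H^4(\Sigma M^5)=H^3(M)$ and $H^6(\Sigma M^5)=C^5/\delta C^4$, so that
$\partial^*\colon H^6(\Sigma M^5)\to Z^6$ is induced by $\delta$. Apply
Corollary \ref{cor:exist}(a) to $\Sigma M^5$, where cup products vanish. It says
that $b\in C^5$ represents $c_3$ of a stable bundle if and only if $b$ mod $2$
is a cocycle of $M$ representing $\Sq^2\rho_2a$ for some $a\in H^3(M)$. Thus
$h(\im\partial^*)$ consists of the cocycles $\frac12\delta b$ for these $b$. By
the definition of the Bockstein, $\frac12\delta b$ represents
$\beta\Sq^2\rho_2a$. Every representative of this class occurs, since replacing
$b$ by $b+2b'$ adds the arbitrary coboundary $\delta b'$.

\smallskip
Finally, $2[z]=0$ if and only if $[z]\in\beta H^5(M;\Z/2)$. The two steps
therefore give $W/\im\partial^*\cong\mathfrak{B}$.
\end{proof}

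\section{Proof of Theorem \ref{thm:main3}}\label{s:main3}

\begin{proof}[Proof of Theorem \ref{thm:main3} $(C)$]
A bundle of rank $4$ lies in the image of $\pi_*$ if and only if it has a
section of unit length. By (F5) with $r=k=4$, this means that $c_4=0$. The
second assertion follows because $\pi_*$ preserves Chern classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3} $(D)$]
By $(C)$, $\pi_*$ maps $\mathcal{C}_3^{-1}(u_1,u_2,u_3)$ onto
$\mathcal{C}_4^{-1}(u_1,u_2,u_3,0)$, which is in bijection with $\mathfrak{B}$
by $(B)$. So we fix $\eta$ in the latter set and show that $\pi_*^{-1}(\eta)$ is
in bijection with $\mathfrak{T}$.

Give $E=\eta\oplus\epsilon$ a Hermitian metric. Let $G$ be its group of unitary
automorphisms, and let $\mathcal{S}$ be the set of homotopy classes of fields of
orthonormal $2$-frames in $E$. By (F1), $\alpha\in\pi_*^{-1}(\eta)$ if and only
if $\alpha\oplus\epsilon^2\cong E$, that is, $\alpha$ is isomorphic to the
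orthogonal complement of such a field. Homotopic fields have isomorphic
complements, and two fields have isomorphic complements exactly when an element
of $G$ carries one to the other. Hence
\[
\pi_*^{-1}(\eta)\cong\mathcal{S}/G .
\]

\emph{Step 1: for a fixed field $s_0$, the map $s\mapsto d(s_0,s)$ is a
bijection $\mathcal{S}\to H^7(M)$.}
The fields are sections of a bundle with fibre $U(5)/U(3)$. The $9$-skeleton of
this Stiefel manifold is $\Sigma(\C P^4/\C P^2)=S^7\cup e^9$; see
\cite[Chapter IV]{se62}. The generator $t\in H^2(\C P^4;\Z/2)$ satisfies
$\Sq^2t^3=t^4$, so the $9$-cell is attached by the nonzero element of
$\pi_8(S^7)=\Z/2$. Thus $\pi_8(U(5)/U(3))=0$, and two fields that are homotopic
over $M^7$ are homotopic over $M$. The claim now follows from (F5) with $r=5$
and $k=4$.

\smallskip
\emph{Step 2: $G$ acts on $\mathcal{S}=H^7(M)$ by translations.}
Let $S^1=[0,1]/(0\sim1)$, and let $\theta$ generate $H^1(S^1)$. For $g\in G$,
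form the bundle
\[
E_g=E\times[0,1]\,/\,(v,0)\sim(gv,1)
\]
over $M\times S^1$. Regard a field $s$ in $E$ as a field in $E_g$ over
$M\times\{0\}$. An extension of it over $M\times S^1$ is the same thing as a
homotopy from $s$ to $gs$. The primary obstruction to extending it is therefore
$\pm d(s,gs)\times\theta\in H^8(M\times S^1,M\times\{0\})$, with a sign that
depends only on conventions. This relative obstruction maps to the absolute one,
so
\begin{equation}\label{eq:torus}
c_4(E_g)=\pm\, d(s,gs)\times\theta\quad\text{in } H^8(M\times S^1).
\end{equation}
The cross product with $\theta$ is injective, so $D(g)=d(s,gs)$ does not depend
on $s$. Now $d(s_0,gs)=d(s_0,s)+D(g)$, as claimed. In particular $D(G)$ is a
subgroup of $H^7(M)$, and $\mathcal{S}/G\cong H^7(M)/D(G)$.

\smallskip
\emph{Step 3: $H^7(M)/D(G)=\mathfrak{T}$.}
The stable classes of the bundles $E_g$ are exactly the stable bundles over
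$M\times S^1$ that restrict to $\eta$ on $M\times\{0\}$. Indeed, by (F1) such a
stable bundle has a representative of rank $5$ that restricts to $E$, and
cutting along $M\times\{0\}$ exhibits this representative as some $E_g$.

These stable bundles are the sums $\mathrm{pr}_M^*\eta+\zeta_f$, where
$\zeta_f\colon M\times S^1\to BU$ is constant on $M\times\{0\}$, that is,
adjoint to an arbitrary map $f\colon M\to\Omega BU\simeq U$. By the definition
of the cohomology suspension, $c_i(\zeta_f)=f^*\gamma_{2i-1}\times\theta$ for
the appropriate choice of the generator $\theta$. Since $c_4(\eta)=0$, the
Whitney formula gives
\[
c_4(\mathrm{pr}_M^*\eta+\zeta_f)
=(f^*\gamma_7+u_1f^*\gamma_5+u_2f^*\gamma_3+u_3f^*\gamma_1)\times\theta .
\]
Comparison with \eqref{eq:torus} shows that $D(G)$ is the denominator of
$\mathfrak{T}$.
\end{proof}

\end{document}
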